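\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}

\title{Identifiability in network meta-analysis with unmeasured study-level confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The population of a trial can influence both the treatments it compares and the outcomes it reports. Schnitzer et al.\ (2015) identified the mean outcome under a treatment in a network meta-analysis when all such confounders are measured. We keep their structural model and allow an unmeasured confounder for which no proxy is recorded. When the confounder takes finitely many values, under rank and regularity conditions, we give a necessary and sufficient condition for identifiability. If every population can use every design, identification generically fails only in two-arm networks that are trees or have a single cycle, of odd length. We extend the criterion to continuous confounders under a bridge condition. We then replace the G-formula by a linear system, which gives an asymptotically normal estimator even when the distribution of the confounder is not identified. Finally, we apply the criterion to a published network of antibiotic trials.
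\end{abstract}

\section{Introduction}

A network meta-analysis combines randomized controlled trials (RCTs) that compare different subsets of a collection of treatments. Subjects are randomized within each trial, but the choice of treatments is not randomized across trials. If trials in sicker populations tend to include more aggressive treatments, the arms receiving a treatment do not represent the populations in the network (Jansen et al., 2012).

Schnitzer et al.\ (2015) formalized this study-level confounding. Their target $M^a$ is the mean outcome under treatment $a$ in the metapopulation from which the study populations are drawn. They showed that a G-formula identifies $M^a$ provided that every confounder is recorded. This proviso is demanding, because trial reports rarely explain why the comparators were chosen.

There is information that the G-formula leaves unused. The arms of a trial share a population, so an unrecorded characteristic of that population makes their results dependent. In this paper we determine when this dependence identifies $M^a$. Theorem~\ref{t1} gives a necessary and sufficient condition for a confounder with an unknown finite number of values. It allows multi-arm trials, designs that some populations never use, and ties among the population means. Theorem~\ref{t2} treats confounders with arbitrary distributions, and Corollary~\ref{c2} translates the criterion into the shape of the network. Theorem~\ref{t3} provides an estimator. Proofs are in the Appendix.

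\section{The observed data}

We observe $N$ independent, identically distributed RCTs. Each reports measured covariates $W$, a \emph{design} $D$, and a summary $\omega$ for each arm. The summary contains the sample mean $\bar Y$ and may contain the standard deviation $S$. The design lists two or more distinct treatments and the size of each arm. It takes values in a finite set $\E$, and we write $b\in e$ when design $e$ includes treatment $b$.

If all designs have two arms, the network is a graph whose vertices are the $K$ treatments and whose edges are the designs. Designs that differ only in their arm sizes are parallel edges, and two of them form a cycle of length two.

We condition on $W$ throughout and omit it from the notation. Identification in each stratum of $W$ gives identification of the overall mean by averaging. For discrete $W$ the converse also holds.

\section{Past approaches to unmeasured confounding}

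In network meta-analysis, Zhang et al.\ (2015) allow a nonignorable choice of arms by specifying a selection model. Recent causal methods for indirect comparisons and aggregate data use measured effect modifiers (Shi et al., 2026) or recorded proxies of unmeasured ones (Su et al., 2026; Zhou, 2026). Proxy methods and their bridge functions go back to Miao et al.\ (2018).

Without proxies, the problem is one of identifying a mixture. Three conditionally independent measurements identify a finite mixture under rank conditions, whereas two generally do not (Hall and Zhou, 2003; Allman et al., 2009). Zhou et al.\ (2020) use multiple outcomes in this way for causal inference. For continuous latent variables the usual tool is the operator argument of Hu and Schennach (2008), which we do not use.

The closest work is that of Bonhomme et al.\ (2019) on workers who move between firms. They recover finitely many worker types from two measurements, under a rank condition, when alternating cycles in the mobility network separate the types. The use of even cycles below is their idea, and identification of a finite mixture from a three-arm design is also known. These results give sufficient conditions for recovering the whole mixture. Our contribution is an exact condition for the causal parameter, which can be identified when the mixture is not, together with the continuous version and the linear formula.

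\section{The counterfactual approach}

\subsection{The observed data generation}

Let $\theta^b$ be the distribution of the subject-level outcome in a study's population under treatment $b$. It belongs to a known class $\Theta$, such as the Bernoulli laws, the normal laws, or all laws with finite variance. Let $Q_n(\cdot\mid\theta)$ be the law of the summary of $n$ independent subjects. A \emph{model} $\M=(\pi,g,H)$ generates a study as follows.
\begin{enumerate}
\item An unmeasured characteristic $U$ is drawn from a law $\pi$ on a standard Borel space.
\item Given $U=u$, the design and the $\theta^b$ are mutually independent, with $P(D=e\mid U=u)=g_e(u)$ and $\theta^b\sim H_b(\cdot\mid u)$.
\item The arms report independently. An arm of size $n$ receiving $b$ reports $\omega\sim Q_n(\cdot\mid\theta^b)$.
\end{enumerate}
This is the factorization of Schnitzer et al.\ (2015), with part of their covariate vector unobserved. It incorporates their consistency and no-interference assumptions. We do not assume that $\bar Y$ and $S$ are independent.

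Let $m_b(u)$ be the expected mean of $\theta^b$ given $U=u$. For a fixed treatment $a$, the target is
\[
M^a=\int m_a\,d\pi .
\]

\subsection{Assumptions}

Call a statistic $\phi(n,\omega)$ \emph{size-free} for $b$ if two conditions hold. For every $\theta\in\Theta$, the integral $\int\phi(n,\omega)Q_n(d\omega\mid\theta)$ is the same at all sizes with which $b$ occurs. Also, $\phi$ has a finite fourth moment over the arms receiving $b$. Its expectation given $U=u$ and the design is then a function $\bar\phi(u)$ of $u$ alone. Let $\R_b$ be the linear space of these functions. We assume that $\bar Y$ has a finite fourth moment, so that $1,m_b\in\R_b$.

Subject to the moment condition, $S^2$ and $\bar Y^2-S^2/n$ are always size-free. For binary outcomes so is $\binom{n\bar Y}{k}/\binom nk$, for $k$ up to the smallest arm size.

\emph{Positivity.} For every treatment $b$, $\inf_u P(b\in D\mid U=u)>0$.

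\emph{Completeness.} For every $b$, $\R_b$ is dense in $L^2(\pi)$. If $U$ takes $r$ values, this says that some $r$ statistics have a nonsingular matrix of conditional means. Some such condition is needed. Otherwise one could add to $U$ an indicator of a high mean under $a$, and alter its frequency among the studies that omit $a$ without changing anything observable.

We say that $M^a$ is \emph{identified} if it has the same value in all models that satisfy positivity and completeness and give the observed distribution. The number of values of $U$ is not assumed known. Two further conditions concern the true model only.

\emph{Connectivity.} For each $u$, the designs with $g_e(u)>0$ form a connected network.

\emph{Bounded ratios.} There is $\Lambda<\infty$ with $H_b(\cdot\mid u)\le\Lambda H_b(\cdot\mid v)$ for all $b,u,v$. This is used only to prove non-identification. It excludes boundary cases in which nonnegativity of probabilities alone may separate the values of $U$.

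\subsection{Identifiability with finitely many classes}

Suppose that $U$ takes values $1,\dots,r$, called \emph{classes}, with probabilities $\pi_u>0$. Put $d_e(u)=\pi_ug_e(u)$.

An \emph{exchange} from $u$ to a different class $v$ is a pair $(x,y)$ of real vectors, indexed by the treatments, such that
\begin{equation}\label{ex}
\begin{aligned}
&d_e(u)x_b=d_e(v)y_c,\quad d_e(u)x_c=d_e(v)y_b &&\text{if $e$ has two arms $b,c$},\\
&d_e(u)x_b=d_e(v)y_b=0\quad\text{for all }b\in e &&\text{if $e$ has more arms.}
\end{aligned}
\end{equation}
An exchange is a direction in which the outcome laws of the two classes can be mixed without changing the data. Its \emph{defect} is
\[
\Delta_a(x,y)=\pi_ux_a+\pi_vy_a-\sum_e d_e(u)\sum_{b\in e}x_b .
\]
By \eqref{ex}, the last sum equals $\sum_ed_e(v)\sum_{b\in e}y_b$. Hence $(y,x)$ is an exchange from $v$ to $u$ with the same defect. For distinct $v,u,w$, the coordinatewise product of an exchange from $v$ to $u$ and one from $u$ to $w$ is an exchange from $v$ to $w$.

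We say that $(v,w)$ is \emph{unbalanced through} $u$ if some exchange from $v$ to $w$ has nonzero defect, and either $u\in\{v,w\}$ or that exchange is such a product. Let $I(u)$ consist of $u$ and all classes $z$ for which some exchange from $u$ to $z$ has $x_a\ne0$.

\begin{theorem}\label{t1}
Let $U$ be finite, and assume positivity, completeness and connectivity. Consider the condition
\begin{quote}
\textup{(C)} whenever $(v,w)$ is unbalanced through $u$, we have $m_a(z)=m_a(v)$ for all $z\in I(u)$.
\end{quote}
If \textup{(C)} holds, $M^a$ is identified. If \textup{(C)} fails and ratios are bounded, $M^a$ is not identified.
\end{theorem}

The setting of Schnitzer et al.\ (2015) is $r=1$, where completeness and (C) are automatic. Connectivity is then unnecessary, since by Lemma~\ref{l1} every competing model also has one class. For any $r$, the criterion simplifies when there are no ties.

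\begin{corollary}\label{c1}
Let $U$ be finite and let all four assumptions hold. If $m_a(1),\dots,m_a(r)$ are distinct, $M^a$ is identified if and only if every exchange has zero defect. Given $(d_e(u))$ and coefficients $\kappa_b$, for class means outside a finite union of hyperplanes, $\sum_b\kappa_bM^b$ is identified if and only if each $M^b$ with $\kappa_b\neq0$ is identified.
\end{corollary}

For example, take the designs $\{1,2\},\{1,3\},\{2,3\}$ and two classes, with $d(1)=(1,1,1)/11$ and $d(2)=(2,2,4)/11$. The exchanges are the multiples of $x=(1,2,2)$, $y=(1,\frac12,\frac12)$, for which $\Delta_1=1/11$ and $\Delta_2=\Delta_3=0$. Thus $M^2$ and $M^3$ are identified, although both treatments are confounded and the classes cannot be recovered. The mean $M^1$ is identified only if $m_1(1)=m_1(2)$.

\subsection{Identifiability with an arbitrary confounder}

We now let $U$ have any distribution. We strengthen positivity to \emph{common support}: the network is connected and $\inf_{e,u}g_e(u)>0$. In this subsection the competing models must also have common support. For finite $U$ this is automatic (Appendix~\ref{ac2}).

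Suppose that all designs have two arms. Put $u$ and $v$ in the same \emph{block} if there are positive numbers $\lambda_b$ with
\begin{equation}\label{block}
g_e(v)=\lambda_b\lambda_c\,g_e(u)\qquad\text{for every design $e$, with arms $b,c$}.
\end{equation}
Populations in one block differ in their choice of design only through a preference for each treatment separately. Call such a pair \emph{balanced} if every solution of \eqref{block} satisfies
\begin{equation}\label{bal}
\sum_e g_e(u)(\lambda_b-\lambda_a)(\lambda_c-\lambda_a)=0 .
\end{equation}
A block is balanced if two independent draws of $U$ from it are almost surely balanced. It is \emph{homogeneous} if $m_a$ is almost surely constant on it.

\emph{Bridge condition.} For every finite product $f$ of ratios $g_e/g_{\tilde e}$, both $f$ and $fm_a$ belong to every $\R_b$. For finite $U$ this follows from completeness.

\begin{theorem}\label{t2}
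Assume common support and completeness. Consider the condition that some design has at least three arms, or that almost every block is homogeneous or balanced. If it holds together with the bridge condition, $M^a$ is identified. If it fails and ratios are bounded, $M^a$ is not identified.
\end{theorem}

For an example, let $U\in[0,1]$ and $g_e(u)\propto\exp(\eta_e+\zeta_eu)$. Let outcomes be normal with unit variance and mean $\delta_b+\beta_bU+\epsilon_b$, where $\beta_b\ne0$ and the study effects $\epsilon_b$ are independent normal variables. The statistics $\exp\{t\bar Y-t^2/(2n)\}$ and their derivatives in $t$ show that $\R_b$ contains $e^{tu}$ and $ue^{tu}$ for all $t$. Completeness and the bridge condition follow. Unless $\zeta_e$ has the form $\ell_b+\ell_c$, the blocks are single points and $M^a$ is identified. The competing models need not have these forms for $g$ and $H$.

\begin{corollary}\label{c2}
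Let $U$ have $r\ge2$ classes, and assume common support, completeness and bounded ratios.
\begin{enumerate}
\item[(a)] If some design has at least three arms, or every design contains $a$, then $M^a$ is identified.
\item[(b)] Otherwise, suppose that the graph is a tree or has exactly one cycle, of odd length. For almost every $(g_e(u))$, $M^a$ is not identified unless $m_a$ is constant.
\item[(c)] In all remaining networks, $M^a$ is identified for almost every $(g_e(u))$.
\end{enumerate}
\end{corollary}

Thus a square of comparisons generically suffices, and a triangle does not.

\section{Estimation of the treatment-specific metapopulation mean outcome}

Let $U$ be finite. For each $b$, choose a column vector $\phi_b$ of size-free statistics whose matrix of class means $F_b=(\bar\phi_b(1),\dots,\bar\phi_b(r))$ has rank $r$. Let its first entry be $1$, and let the second entry of $\phi_a$ be $\bar Y$. Redundant entries are allowed, so $r$ need not be known.

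Consider the following linear equations in square matrices $B_b$. The first row of $B_a$ is $(0,1,0,\dots,0)$. For each design $e$, the array
\begin{equation}\label{sys}
E\Big[\mathbb I(D=e)\;(B_b\phi_b)\otimes\bigotimes_{c\in e,\,c\ne b}\phi_c\Big],
\end{equation}
with its indices ordered by treatment, is the same for all $b\in e$. Choose one arm $b(e)$ in each design. The replacement for the G-formula is
\begin{equation}\label{gf}
M^a=E\big[(B_{b(D)}\phi_{b(D)})_1\big].
\end{equation}

Stack the entries of the $B_b$ in a vector $\xi$. Write the equations as $\mathbf G\xi=\mathbf h$ and the right side of \eqref{gf} as $\mathbf k^\top\xi$. Here $\mathbf h$ is constant, while $\mathbf G=E\mathbf G_i$ and $\mathbf k=E\mathbf k_i$ are means of quantities computed from study $i$. Let $\hat{\mathbf G},\hat{\mathbf k}$ be the sample means. Obtain $\hat{\mathbf G}_*$ from $\hat{\mathbf G}$ by setting singular values below $N^{-1/4}$ to zero. With $+$ denoting the Moore--Penrose inverse, define
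\[
\hat M^a=\hat{\mathbf k}^\top\hat{\mathbf G}_*^+\mathbf h .
\]

\begin{theorem}\label{t3}
Let $U$ be finite, assume positivity, completeness and connectivity, and suppose that every exchange has zero defect. Then the equations have a solution, and every solution satisfies \eqref{gf}. With $\xi=\mathbf G^+\mathbf h$ and $\eta=(\mathbf G^+)^\top\mathbf k$,
\[
\hat M^a=\frac1N\sum_{i=1}^N\big\{\mathbf k_i^\top\xi+\eta^\top(\mathbf h-\mathbf G_i\xi)\big\}+O_p(N^{-1}).
\]
The summands have mean $M^a$ and finite variance, so $\sqrt N(\hat M^a-M^a)$ is asymptotically normal.
\end{theorem}

The variance is consistently estimated by the sample variance of the summands, with $\xi$ and $\eta$ replaced by their plug-in estimates. By Corollary~\ref{c1}, the theorem covers every identified case with distinct class means and bounded ratios.

\section{Application: the network of antibiotic trials}

Each of the 27 RCTs tabulated by Schnitzer et al.\ (2015) compares vancomycin with one other antibiotic, so the network is a star. We work under the assumptions of Corollary~\ref{c2}. The mean under vancomycin is identified by part (a).

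Let $a$ be another antibiotic. Suppose first that arm sizes are independent of $U$ given the treatments compared. Parallel edges can then be merged without affecting \eqref{block} or \eqref{bal}. Write $g_b$ for the probability that a trial includes the antibiotic $b$. The solutions of \eqref{block} are $\lambda_{\rm van}=1/t$ and $\lambda_b=tg_b(v)/g_b(u)$, for $t>0$. There is therefore one block, and the sum in \eqref{bal} is
\[
(1-t^2\rho)(1-\rho),\qquad \rho=g_a(v)/g_a(u).
\]
Hence $M^a$ is identified exactly when $m_a$ or $g_a$ is constant across classes. In this case the assumption of no unmeasured confounding is necessary.

Corollary~\ref{c2} also shows which additional designs would help. One head-to-head comparison of two alternatives creates a single triangle and is generically insufficient. Two different head-to-head comparisons generically suffice, and one three-arm design always does. Arm sizes can play the same role: it suffices that one comparison is run at two sizes whose relative frequency differs between every two classes.

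\section{Summary}

The structural model of Schnitzer et al.\ (2015) often identifies the metapopulation mean without measured confounders. For finitely many classes, the answer is determined by the linear equations \eqref{ex} and the class means.

The results have limits. They rely on completeness and on conditional independence of the arms, and the converses assume bounded ratios. For infinite $U$, the positive result needs common support and the bridge condition, and we give no estimator. For contrasts whose terms are not separately identified, we settle only the generic case. Theorem~\ref{t3} is pointwise and asymptotic in the number of studies. It makes no efficiency claim, and we have not examined its accuracy in small networks.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Allman, E.~S., C.~Matias, and J.~A. Rhodes (2009): ``Identifiability of parameters in latent structure models with many observed variables,'' \emph{Annals of Statistics}, 37, 3099--3132.
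\item Bonhomme, S., T.~Lamadon, and E.~Manresa (2019): ``A distributional framework for matched employer employee data,'' \emph{Econometrica}, 87, 699--739.
\item Hall, P. and X.-H. Zhou (2003): ``Nonparametric estimation of component distributions in a multivariate mixture,'' \emph{Annals of Statistics}, 31, 201--224.
\item Harrison, D.~K. (1975): ``A Grothendieck ring of higher degree forms,'' \emph{Journal of Algebra}, 35, 123--138.
\item Hu, Y. and S.~M. Schennach (2008): ``Instrumental variable treatment of nonclassical measurement error models,'' \emph{Econometrica}, 76, 195--216.
\item Jansen, J.~P., C.~H. Schmid, and G.~Salanti (2012): ``Directed acyclic graphs can help understand bias in indirect and mixed treatment comparisons,'' \emph{Journal of Clinical Epidemiology}, 65, 798--807.
\item Miao, W., Z.~Geng, and E.~J. Tchetgen Tchetgen (2018): ``Identifying causal effects with proxy variables of an unmeasured confounder,'' \emph{Biometrika}, 105, 987--993.
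\item Rotnitzky, A., E.~Smucler, and J.~M. Robins (2021): ``Characterization of parameters with a mixed bias property,'' \emph{Biometrika}, 108, 231--238.
\item Schnitzer, M.~E., R.~J. Steele, M.~Bally, and I.~Shrier (2015): ``A causal inference approach to network meta-analysis,'' arXiv:1506.01583.
\item Shi, Q., W.~van Amsterdam, S.~la Bastide-van Gemert, T.~Feenstra, and I.~J. Dahabreh (2026): ``Causally-interpretable meta-analysis using aggregate data,'' arXiv:2605.27272.
\item Su, Z., H.~C. Rytgaard, H.~Ravn, and F.~Eriksson (2026): ``Proximal indirect comparison,'' \emph{Biometrika}, 113, asaf044.
\item Wedin, P.-\AA. (1973): ``Perturbation theory for pseudo-inverses,'' \emph{BIT}, 13, 217--232.
\item Zhang, J., H.~Chu, H.~Hong, B.~A. Virnig, and B.~P. Carlin (2015): ``Bayesian hierarchical models for network meta-analysis incorporating nonignorable missingness,'' \emph{Statistical Methods in Medical Research}.
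\item Zhou, Y. (2026): ``Transporting treatment effects with unobserved effect modifiers using aggregate trial data,'' arXiv:2612.45144.
\item Zhou, Y., D.~Tang, D.~Kong, and L.~Wang (2020): ``The promises of parallel outcomes,'' arXiv:2012.05849.
\end{list}

\appendix
\section{Appendix}

We write $m=m_a$ and $\Delta=\Delta_a$. When two models are compared, primes denote quantities in the second.

\subsection{Models with the same observed distribution}

\begin{lemma}\label{l1}
Let $\M,\M'$ satisfy positivity and completeness and give the same observed distribution. Then $T_b\bar\phi=\bar\phi'$ defines a linear bijection $\R_b\to\R_b'$, with $T_b1=1$ and $T_am=m'$. For any two or three arms of a design $e$ and any $f_b\in\R_b$,
\begin{equation}\label{tr}
\int\prod_b f_b\;g_e\,d\pi=\int\prod_bT_bf_b\;g'_e\,d\pi'.
\end{equation}
If $\M$ has $r$ classes then so does $\M'$, and \eqref{tr} holds for any number of arms.
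\end{lemma}

\begin{proof}
Positivity and Jensen's inequality give $\R_b\subset L^4(\pi)$. By conditional independence,
\[
E\Big[\mathbb I(D=e)\prod_b\phi_b\Big]=\int\prod_b\bar\phi_b\,g_e\,d\pi
\]
in either model. Suppose that $\bar\phi=0$ for a statistic of arm $b$. For each $e\ni b$ and another arm $c\in e$, the function $\bar\phi'g'_e$ is then orthogonal to $\R'_c$, so it vanishes. Positivity gives $\bar\phi'=0$. Thus $T_b$ is well defined, it is bijective by symmetry, and \eqref{tr} follows.

If $\dim\R_b=r$, completeness gives $\dim L^2(\pi')=r$, so $\pi'$ consists of $r$ atoms. Products over any number of arms are then integrable.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}: sufficiency}

Regard functions of the class as column vectors, and let $1_u$ be the indicator of $u$. Call a family $X=(X_b)$ of $r\times r$ matrices \emph{compatible} if, for every design $e$ and all vectors $f_c$, the sum
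\[
\sum_ud_e(u)\,(X_bf_b)(u)\prod_{c\in e,\,c\ne b}f_c(u)
\]
does not depend on the choice of $b\in e$. This is the analogue, for a system of forms, of the centre of a form (Harrison, 1975). For $u\ne v$, write $X[u,v]=(x,y)$, where $x_b=X_b(u,v)$ and $y_b=X_b(v,u)$.

\begin{lemma}\label{l2}
If $X$ is compatible, then $X_b(u,u)$ does not depend on $b$, and $X[u,v]$ is an exchange from $u$ to $v$. Moreover,
\begin{equation}\label{key}
\sum_{e,u}d_e(u)(X_{b(e)}1)(u)=\sum_u\pi_u(X_a1)(u)-\sum_{u<v}\Delta(X[u,v]).
\end{equation}
\end{lemma}

\begin{proof}
Taking every $f_c=1_u$ gives $d_e(u)X_b(u,u)=d_e(u)X_c(u,u)$ for $b,c\in e$. Positivity and connectivity give the first claim.

Next take $f_b=1_v$ and all other $f_c=1_u$. Placing the matrix on arm $b$ gives $d_e(u)X_b(u,v)$. Placing it on another arm $c$ gives $d_e(v)X_c(v,u)$ if $e$ has two arms, and zero otherwise. This proves \eqref{ex}.

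In \eqref{key} the diagonal entries contribute equally to both sides. A pair $u<v$ contributes
\[
\sum_e\{d_e(u)x_{b(e)}+d_e(v)y_{b(e)}\}=\sum_ed_e(u)\sum_{b\in e}x_b
\]
to the left side, and $\pi_ux_a+\pi_vy_a$ to the first sum on the right. The difference is the defect.
\end{proof}

Assume (C), and let $\M'$ be as in Lemma~\ref{l1}. For each class $k$ of $\M'$, put $E_b^k=T_b^{-1}1_k1_k^\top T_b$. By \eqref{tr}, $E^k$ is compatible, since in $\M'$ multiplication by $1_k$ can be moved between arms. Also $\sum_kE^k_b$ is the identity matrix.

Apply \eqref{key} to $X=\sum_km'(k)E^k$. The left side is the value $M'^a$ of the target in $\M'$, and $X_a1=T_a^{-1}m'=m$. Therefore
\begin{equation}\label{diff}
M^a-M'^a=\sum_{v<w}\ \sum_km'(k)\,\Delta(E^k[v,w]).
\end{equation}

Fix $k$. Each $E^k_b$ has rank one and trace one. By Lemma~\ref{l2}, there is a class $u$ for which $\kappa=E_b^k(u,u)$ is nonzero and independent of $b$. Having rank one then gives
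\[
E_b^k(v,w)=\kappa^{-1}E_b^k(v,u)E_b^k(u,w)\qquad\text{for all }b,v,w.
\]
So if $\Delta(E^k[v,w])\neq0$, the pair $(v,w)$ is unbalanced through $u$.

Row $u$ of $E_a^k$ is a nonzero multiple of row $k$ of $T_a$. The latter row is therefore supported on $I(u)$, and it sums to one. Whenever $\Delta(E^k[v,w])\ne0$, condition (C) now gives
\[
m'(k)=\sum_zT_a(k,z)m(z)=m(v).
\]
The inner sum in \eqref{diff} is thus $m(v)\Delta(\sum_kE^k[v,w])$. This is zero because the identity matrix has no off-diagonal entries. \qed

\subsection{Proof of Theorem~\ref{t1}: necessity}

\emph{Moving along an exchange.} Let $(x,y)$ be an exchange from $u$ to $v$. For a two-arm design, \eqref{ex} gives
\[
d_e(u)x_by_b=d_e(v)y_by_c=d_e(u)x_cy_c .
\]
In a larger design used by $u$ or $v$, all the products $x_by_b$ vanish. By connectivity, $x_by_b=\sigma$ is therefore constant in $b$, and $\sigma=0$ if $u$ or $v$ uses a larger design.

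Write $H_b^u=H_b(\cdot\mid u)$. For small $|t|$, define $\M^t$ by
\[
H_b^{u,t}=\frac{H_b^u+tx_bH_b^v}{1+tx_b},\qquad
H_b^{v,t}=\frac{H_b^v-ty_bH_b^u}{1-ty_b},\qquad
d^t_e=d_e\prod_{b\in e}\beta_b ,
\]
where
\[
\beta_b(u)=\frac{1+tx_b}{\sqrt{1+t^2\sigma}},\qquad\beta_b(v)=\frac{1-ty_b}{\sqrt{1+t^2\sigma}}.
\]
The other classes are unchanged, with $\beta_b=1$. Bounded ratios make the new $H$'s probability measures. For a two-arm design, \eqref{ex} cancels the cross terms in
\begin{multline*}
d_e(u)(H_b^u+tx_bH_b^v)\otimes(H_c^u+tx_cH_c^v)+d_e(v)(H_b^v-ty_bH_b^u)\otimes(H_c^v-ty_cH_c^u)\\
=(1+t^2\sigma)\{d_e(u)H_b^u\otimes H_c^u+d_e(v)H_b^v\otimes H_c^v\}.
\end{multline*}
Larger designs are unaffected. So $\M^t$ has total mass one and the same observed distribution as $\M$. It satisfies all four assumptions, because the mixing is invertible and close to the identity.

At $t=0$, the derivative of $\pi_u^t$ is $\sum_ed_e(u)\sum_{b\in e}x_b$, and that of $\pi_v^t$ is its negative. The derivatives of $m^t(u)$ and $m^t(v)$ are $x_a\{m(v)-m(u)\}$ and $y_a\{m(v)-m(u)\}$. Hence
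\begin{equation}\label{der}
\frac{d}{dt}M^{a,t}\Big|_{t=0}=\{m(v)-m(u)\}\,\Delta(x,y).
\end{equation}

Exchanges persist under this perturbation. By substitution in \eqref{ex}, the exchanges $(x',y')$ from any class $p$ to any class $q$ in $\M$ correspond bijectively to the exchanges
\begin{equation}\label{move}
\big(x'_b\,\beta_b(q)/\beta_b(p),\ \ y'_b\,\beta_b(p)/\beta_b(q)\big)_b
\end{equation}
in $\M^t$. In particular, the sets $I(\cdot)$ do not change.

Now suppose that $M^a$ is identified. It is then identified in every $\M^t$, so Steps 1 and 2 below apply to those models too.

\emph{Step 1.} If an exchange from $v$ to $w$ has nonzero defect, then $m(v)=m(w)$ by \eqref{der}.

\emph{Step 2.} In the same situation, $m$ is constant on $I(v)$. Otherwise take $z\in I(v)$ with $m(z)\ne m(v)$. By Step 1, $z\neq w$. Move along an exchange from $v$ to $z$ with $x_a\ne0$. For small $t\neq0$ we have $m^t(v)\ne m(v)=m^t(w)$, while the exchange from $v$ to $w$ given by \eqref{move} still has nonzero defect. This contradicts Step 1 in $\M^t$. By symmetry $m$ is also constant on $I(w)$, which proves (C) for $u\in\{v,w\}$.

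\emph{Step 3.} Let $(x,y)$ go from $v$ to $u$ and $(x',y')$ from $u$ to $w$, with $\Delta(xx',yy')\ne0$. If $\Delta(x,y)\ne0$, Steps 1 and 2 give the conclusion of (C). Otherwise move along $(x,y)$. At $t=0$, the derivative of $\beta_b(u)$ is $-y_b$. Since $\Delta(x,y)=0$, that of $\pi^t_u$ is $-(\pi_vx_a+\pi_uy_a)$. The exchange from $u$ to $w$ given by \eqref{move} has defect
\[
\pi_u^t\,x'_a/\beta_a(u)+\pi_wy'_a\beta_a(u)-\sum_ed_e(w)\sum_{b\in e}y'_b\beta_b(u).
\]
Its derivative at zero is $-\Delta(xx',yy')\neq0$, so this defect is nonzero for small $t\ne0$. By Steps 1 and 2, $m^t$ is constant on $I(u)\cup\{w\}$. Letting $t\to0$ and using $m(w)=m(v)$ proves (C). \qed

\medskip
\emph{Proof of Corollary~\ref{c1}.} If all defects vanish, (C) is vacuous. If one does not, (C) forces two class means to be equal. This gives the first statement. For the second, suppose that some $b$ with $\kappa_b\neq0$ has $\Delta_b(x,y)\neq0$ for an exchange from $u$ to $v$. By \eqref{der}, the linear combination has derivative $\sum_c\kappa_c\{m_c(v)-m_c(u)\}\Delta_c(x,y)$. Outside two hyperplanes, both this derivative and that of $M^b$ are nonzero. If there is no such $b$, every term is identified. \qed

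\subsection{Proof of Theorem~\ref{t2}: sufficiency}\label{as2}

Let $\mathcal C$ be the algebra spanned by the products of ratios $g_e/g_{\tilde e}$, and let $\mathcal D=\mathcal C+m\mathcal C$. Let $\M'$ be a competing model. Suppose that $b,c$ are distinct arms of $e$ and $\tilde b,c$ are distinct arms of $\tilde e$. Then
\begin{equation}\label{step}
T_b(fg_{\tilde e}/g_e)=(g'_{\tilde e}/g'_e)\,T_{\tilde b}f\qquad(f\in\mathcal D).
\end{equation}
Indeed, for $h\in\R_c$, \eqref{tr} shows that both sides integrate against $T_ch\,g'_e\,d\pi'$ to $\int fhg_{\tilde e}\,d\pi$, and $\R'_c$ is dense.

\emph{A design with three or more arms.} Let $b,c$ be two of its arms. Testing \eqref{tr} against a third arm gives $T_b(f_1f_2)=T_bf_1\,T_cf_2$ on $\mathcal C$. So the maps of all its arms agree on $\mathcal C$ with one algebra homomorphism $T$.

Suppose that this holds for the arms of $e$, and that $\tilde e$ shares an arm with $e$. Equation \eqref{step} with $f=1$ gives $T(g_{\tilde e}/g_e)=g'_{\tilde e}/g'_e$. With general $f\in\mathcal C$, it then gives $T_{\tilde b}=T$. By connectivity these conclusions hold for all designs and treatments. Since $1/g_e=\sum_{\tilde e}g_{\tilde e}/g_e$, we get $T(1/g_e)=1/g'_e$. For $e\ni a$, applying \eqref{tr} to $m$ and $1/g_e$ gives $M^a=M'^a$.

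\emph{Coordinates for two-arm networks.} Give a walk along edges $e_1,\dots,e_{2j}$ the weight $\rho=\prod_ig_{e_{2i}}/g_{e_{2i-1}}$. If it goes from $b$ to $\tilde b$, iterating \eqref{step} gives
\begin{equation}\label{walk}
T_b(\rho f)=\rho'\,T_{\tilde b}f\qquad(f\in\mathcal D).
\end{equation}
Fix a design $e_0$ with arms $a,a^*$. If the graph is not bipartite, let $\alpha_b$ be the weight of a fixed even walk from $a$ to $b$. If it is bipartite, with sides $L\ni a$ and $R\ni a^*$, start the walk at $a$ for $b\in L$ and at $a^*$ for $b\in R$. Use the empty walk at a starting vertex, so that $\alpha_a=1$. Define $\gamma$ and $s=(s_e)$ by
\[
\gamma=g_{e_0}/\alpha_{a^*},\qquad g_e=\gamma\,s_e\,\alpha_b\alpha_c .
\]
All these functions are bounded away from zero and infinity.

The function $1/s_e$ is the weight of a closed even walk. To see this, take $b\in L$ in the bipartite case. Follow the walk to $b$, cross $e$, reverse the walk to $c$, cross $e_0$, and in the non-bipartite case reverse the walk to $a^*$. Reversing a closed even walk inverts its weight, and so does moving its base point across an edge. Thus $s_e$ is the weight of a closed even walk from every vertex, and \eqref{walk} gives $T_b(s_ef)=s'_eT_bf$ for all $b$.

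Weights of closed even walks are constant on blocks. Conversely, if $s(u)=s(v)$, then
\[
\lambda_b=\{\alpha_b(v)/\alpha_b(u)\}\{\gamma(v)/\gamma(u)\}^{1/2}
\]
solves \eqref{block}. So the blocks are the level sets of $s$. Let $\pi_s$ be the law of $U$ given its block.

Let $C=C(s)$ be the symmetric matrix with $x^\top Cx=\sum_es_ex_bx_c$. For the solution just displayed, the sum in \eqref{bal} is $\gamma(v)q(u,v)$, where
\[
q(u,v)=\{\alpha(v)-\alpha(u)\}^\top C\{\alpha(v)-\alpha(u)\}.
\]
In a non-bipartite graph the solution is unique, so balance means $q=0$.

In a bipartite graph, the other solutions multiply $\lambda$ by $t$ on $L$ and by $1/t$ on $R$. Let $\alpha_L,\alpha_R$ be $\alpha$ with the coordinates of the other side set to zero, and put
\[
p(u,v)=2\{\alpha_L(u)-\alpha_L(v)\}^\top C\alpha_R(u).
\]
The sum in \eqref{bal} is then $\gamma(v)\{p(v,u)+t^2p(u,v)\}$. So balance means $p(u,v)=p(v,u)=0$.

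\emph{Restriction to blocks.} Let $e$ have arms $b,c$. For $f\in\mathcal D$, $h\in\R_c$ and bounded Borel $\kappa$,
\begin{equation}\label{loc}
\int\kappa(s)fh\,g_e\,d\pi=\int\kappa(s')\,T_bf\,T_ch\,g'_e\,d\pi'.
\end{equation}
For polynomial $\kappa$ this follows from \eqref{tr} and $T_b(s_ef)=s_e'T_bf$. It extends because compactly supported signed measures are determined by their moments. Taking $f=h=1$ and summing over $e$ shows that $s(U)$ and $s'(U')$ have the same law. By \eqref{loc} and the density of $\R'_c$, we also have, for $f_i\in\mathcal D$ and bounded $\kappa_i$,
\begin{equation}\label{rel}
\sum_i\kappa_i(s)f_i=0\quad\Longrightarrow\quad\sum_i\kappa_i(s')T_bf_i=0 .
\end{equation}

\emph{Homogeneous blocks.} On these, $m=\kappa(s)$ for some $\kappa$. Apply \eqref{rel} with $T_a$ on the sets where $|\kappa|$ is bounded. It gives $m'=\kappa(s')$ on the blocks with the same labels. These blocks therefore contribute equally to $M^a$ and $M'^a$.

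\emph{The remaining blocks.} These are balanced. We restrict all identities to them by multiplying by an indicator function of $s$.

In the non-bipartite case, let $\bar\alpha(s)$ and $\Sigma(s)$ be the mean and covariance of $\alpha$ under $\pi_s$. Let $\Pi(s)$ be the orthogonal projection onto the range of $\Sigma$. Multiply $q(u,v)=0$ by $\{\alpha(u)-\bar\alpha\}\{\alpha(v)-\bar\alpha\}^\top$ and integrate. This gives $\Sigma C\Sigma=0$, and hence $\Pi C\Pi=0$. By \eqref{walk}, $T_a\alpha_b=\alpha'_b$. So by \eqref{rel}, the relation $(I-\Pi)(\alpha-\bar\alpha)=0$ also holds for $\alpha'$, with the same functions $\Pi$ and $\bar\alpha$. In both models, therefore,
\[
1=\gamma\,\alpha^\top C\alpha=\gamma\,(2\bar\alpha^\top C\alpha-\bar\alpha^\top C\bar\alpha).
\]

In the bipartite case, define $\bar\alpha_L,\Sigma,\Pi$ from $\alpha_L$. Multiply $p(u,v)=0$ by $\alpha_L(v)-\bar\alpha_L$ and integrate over $v$. This gives $\Pi C\alpha_R=0$. That relation passes to $\M'$ through $T_{a^*}$, and $(I-\Pi)(\alpha_L-\bar\alpha_L)=0$ passes through $T_a$. In both models, therefore, $1=2\gamma\,\bar\alpha_L^\top C\alpha_R$.

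In either case $1=\gamma\sum_c\kappa_c(s)\alpha_c$, with the same bounded functions $\kappa_c$ in both models. In the first case the constant term is absorbed using $\alpha_a=1$, and in the second $c$ ranges over $R$. These blocks contribute
\[
\sum_c\int\kappa_c(s)\,(\alpha_c/\alpha_{a^*})\,m\,g_{e_0}\,d\pi
\]
to $M^a$. Each $\alpha_c/\alpha_{a^*}$ is the weight of an even walk from $a^*$, so $T_{a^*}$ maps it to $\alpha'_c/\alpha'_{a^*}$. By \eqref{loc}, the contribution to $M'^a$ is the same. \qed

\subsection{Proof of Theorem~\ref{t2}: necessity}

Suppose that all designs have two arms, ratios are bounded, and $M^a$ is identified. Bounded ratios imply that $m$ is bounded. In the coordinates of Appendix~\ref{as2}, put $\mu=\gamma\pi$ and $\mu_s=\gamma\pi_s$, so that
\begin{equation}\label{fac}
P(D=e,U\in du)=s_e\alpha_b\alpha_c\,\mu(du),\qquad\alpha_a=1 .
\end{equation}
Statements about pairs refer to the symmetric measure $\mu(du)\mu_{s(u)}(dv)$. Fix a countable family of Borel sets $Z$ that separates points.

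For a bounded antisymmetric kernel $j$, put
\[
Jf(u)=\int j(u,v)f(v)\,\mu_{s(u)}(dv).
\]
The operator $O_t=e^{tJ}$ is orthogonal on $L^2(\mu)$ and commutes with multiplication by functions of $s$. It equals the identity plus an integral operator with a kernel that is uniformly $O(t)$. Define $\M^t$ by replacing $\alpha_b$ in \eqref{fac} with $\alpha_b^t=O_t\alpha_b$, and $H_b$ with $O_t(\alpha_bH_b)/\alpha_b^t$.

For small $|t|$, bounded ratios make the new $H_b$ probability measures, again with bounded ratios. Orthogonality shows that the joint law of $D=e$ and $(\theta^b,\theta^c)$ is unchanged. Common support persists. So does completeness, since the new $\R_b$ is the image of the old one under a bounded invertible operator. Hence
\[
M^{a,t}=\int\frac{O_tm}{O_t1}\,(\alpha^t)^\top C\alpha^t\,d\mu
\]
is constant in $t$. Differentiating at zero and using the antisymmetry of $j$ gives
\begin{align*}
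0&=\iint j(u,v)\big[\{m(v)-m(u)\}\alpha(u)^\top C\alpha(u)+2m(u)\alpha(u)^\top C\alpha(v)\big]\\
&=\tfrac12\iint j(u,v)\{m(v)-m(u)\}\,q(u,v).
\end{align*}
Choosing $j=\{m(v)-m(u)\}q$ shows that
\begin{equation}\label{first}
\{m(v)-m(u)\}\,q(u,v)=0\quad\text{for almost every pair.}
\end{equation}

This argument applies to any factorization \eqref{fac} with factors bounded away from zero and infinity. In particular it applies to $\M^t$, with factors $\alpha_b^t/\alpha_a^t$ and measure $(\alpha^t_a)^2\mu$. The corresponding $q^t$ converges uniformly to $q$. Let $t\to0$ along a sequence. For almost every pair with $q(u,v)\neq0$, we find that $m(u)=m(v)$ and that the derivatives of $m^t(u)$ and $m^t(v)$ at zero agree.

Now take $j(u,z)=\{m(z)-m(u)\}\{1_Z(u)+1_Z(z)\}$. The derivative of $m^t(u)$ is
\[
1_Z(u)\int\{m(z)-m(u)\}^2\mu_s(dz)+\int_Z\{m(z)-m(u)\}^2\mu_s(dz).
\]
On a block that is not homogeneous, the first integral is positive. Since $m(u)=m(v)$, equality of the derivatives forces $1_Z(u)=1_Z(v)$. This holds for every $Z$ in the family, so $u=v$, which contradicts $q(u,v)\ne0$. Thus $q=0$ almost everywhere on the blocks that are not homogeneous. For a non-bipartite graph, these blocks are therefore balanced.

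For a bipartite graph, we may also replace $\alpha_R$ by $\tau\alpha_R$ and $\mu$ by $\mu/\tau$ in \eqref{fac}. This changes $q$ to $\tau(u)p(u,v)+\tau(v)p(v,u)$. Taking $\tau=1$ and $\tau=1+1_Z$ gives $p(u,v)=p(v,u)=0$ for almost every pair $u\ne v$ in those blocks. Since $p(u,u)=0$, they are balanced. \qed

\subsection{Proof of Corollary~\ref{c2}}\label{ac2}

With $r$ classes and common support, the bilinear form in \eqref{tr} has rank $r$ for every design. By Lemma~\ref{l1}, every competing model then has $r$ classes and common support. So Theorem~\ref{t2} applies with the original definition of identification.

Part (a) follows because each term of \eqref{bal} vanishes when its design contains $a$.

For a connected two-arm network, the linear map $\ell\mapsto(\ell_b+\ell_c)_{e\in\E}$ has rank $K-1$ if the graph is bipartite, and rank $K$ otherwise. It is therefore onto exactly for the graphs in (b). For the other graphs, its range is a proper subspace containing the constants. For almost every $g$, no difference $\log g(v)-\log g(u)$ with $u\ne v$ lies in this subspace. The blocks are then single classes, which proves (c).

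For the graphs in (b) there is one block. The sum in \eqref{bal}, with $u=1$, is a homogeneous polynomial in $\lambda$ and linear in $g(1)$. It is not identically zero, because some design omits $a$. The map from $(g(1),\lambda)$ to $(g(1),g(2))$ given by $g_e(2)\propto\lambda_b\lambda_cg_e(1)$ is a surjective submersion. Hence classes 1 and 2 are balanced only for a null set of $g$, which proves (b). \qed

\subsection{Proof of Theorem~\ref{t3}}

The array \eqref{sys} equals $\sum_ud_e(u)(B_bF_b1_u)\otimes\bigotimes_{c\ne b}F_c1_u$. The matrices $B_b=F_b\operatorname{diag}(m)F_b^+$ make it independent of $b$. Replacing the first row of $B_a$ by $(0,1,0,\dots,0)$ leaves $B_aF_a$ unchanged, so a solution exists.

Take any solution, and let $\zeta^\top F_b=0$. Contract index $b$ of the arrays with $\zeta$. The arrays with the matrix on another arm vanish. Since the columns of each $F_c$ are independent, $d_e(u)\zeta^\top B_bF_b1_u=0$ for all $e\ni b$. Positivity gives $\zeta^\top B_bF_b=0$. Hence $B_bF_b=F_bX_b^\top$ for some $r\times r$ matrix $X_b$. The equations say that $X$ is compatible and that $X_a1=m$. As all defects vanish, \eqref{key} becomes \eqref{gf}.

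Since $\mathbf k^\top\xi$ is constant on the solution set, $\mathbf k$ lies in the row space of $\mathbf G$. Thus $\mathbf G\xi=\mathbf h$ and $\mathbf G^\top\eta=\mathbf k$. The entries of $\mathbf G_i$ and $\mathbf k_i$ have finite variance, by conditional independence given the finite variable $U$.

By Weyl's inequality, $\hat{\mathbf G}_*$ has the same rank as $\mathbf G$ with probability tending to one, and $\hat{\mathbf G}_*-\mathbf G=O_p(N^{-1/2})$. For matrices of equal rank, Wedin (1973) gives $\|B^+-A^+\|\le2\|A^+\|\|B^+\|\|B-A\|$ in the spectral norm. So $\hat\xi=\hat{\mathbf G}_*^+\mathbf h$ and $\hat\eta=(\hat{\mathbf G}_*^+)^\top\hat{\mathbf k}$ have errors $O_p(N^{-1/2})$.

Put $\Psi(\xi,\eta)=\hat{\mathbf k}^\top\xi+\eta^\top(\mathbf h-\hat{\mathbf G}\xi)$. Because $\hat{\mathbf G}_*^+\hat{\mathbf G}\hat{\mathbf G}_*^+=\hat{\mathbf G}_*^+$, we have $\hat M^a=\Psi(\hat\xi,\hat\eta)$. The usual expansion for a mixed-bias functional (Rotnitzky et al., 2021) is
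\begin{align*}
\Psi(\hat\xi,\hat\eta)-\Psi(\xi,\eta)={}&(\hat{\mathbf k}-\hat{\mathbf G}^\top\eta)^\top(\hat\xi-\xi)+(\hat\eta-\eta)^\top(\mathbf h-\hat{\mathbf G}\xi)\\
&-(\hat\eta-\eta)^\top\hat{\mathbf G}(\hat\xi-\xi).
\end{align*}
Each term is $O_p(N^{-1})$, and $\Psi(\xi,\eta)$ is the average in the statement. \qed

\end{document}
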